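\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\F{\mathbf F}\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\T{\mathbf T}
\def\m{\mathfrak m}\def\cX{\mathcal X}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\leq{\leqslant}\def\geq{\geqslant}

\title{Modular forms modulo $p$: the number of nonzero coefficients, uniformly in the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Fix a prime $p$ and a level $N$ prime to $p$. Let $f$ be a modular form modulo $p$ of weight $k$ which is not a series in $q^p$; for $p=2$ we also exclude certain very sparse forms such as $\Delta$. We show that $f$ has at least $cX/(\sqrt k\log X)$ nonzero coefficients up to $X$ as soon as $X\geq Ck^{3/2}$, where $c$ and $C$ depend only on $p$ and $N$. The power of $k$ in this lower bound is best possible. We also show that every power of Euler's product with exponent prime to $p$ has at least $c\sqrt X$ coefficients not divisible by $p$ up to $X$, with $c$ independent of the exponent.
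\end{small}

\section{Introduction}

Let $p$ be a prime, $N\geq1$ an integer prime to $p$, and $\F$ an algebraic closure of $\F_p$. For $k\geq1$, let $M_k\subset\F[[q]]$ be the space spanned by the reductions of the modular forms of weight $k$ on $\Gamma_1(N)$ with integer coefficients. For $f=\sum a_nq^n$ we put
$$\nu(f,X)=\#\{n\leq X: a_n\neq0\},\qquad f^\flat=\sum_{p\nmid n}a_nq^n.$$
All constants, including those implied by $\ll$ and $O$, depend only on $p$ and $N$ unless we say otherwise.

For a \emph{fixed} form $f$, the growth of $\nu(f,X)$ is known from the work of Serre \cite{Se}, Bella\"{\i}che and Nicolas \cite{BN}, and Bella\"{\i}che and Soundararajan \cite{BS}. Apart from degenerate cases, its order is $X(\log\log X)^h/(\log X)^\alpha$, with $h$ and $\alpha$ depending on $f$. The proofs apply Chebotarev's theorem in a number field attached to $f$, so the constants and the range of validity also depend on $f$.

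Bella\"{\i}che \cite{Be} drew attention to the problem of uniformity in $f$, one reason being that series such as the generating function of partitions are limits of forms of increasing weight. He obtained uniform lower bounds for the limiting density of the primes $\ell$ with $a_\ell\neq0$, outside certain special forms. We treat the problem at finite height: how small can $\nu(f,X)$ be for a form of weight $k$, in particular when $X$ is only a power of $k$?

The main result (Theorem \ref{main}) implies
\begin{equation}\label{intro}
\nu(f,X)\gg\frac{X}{\sqrt k\,\log X}\qquad\text{for }X\geq Ck^{3/2}.
\end{equation}
For odd $p$ this holds for every $f\in M_k$ with $f^\flat\neq0$. For $p=2$ there is a further necessary condition (\S\ref{adm}). If $p=2$ or $4\mid N$, there are forms satisfying these conditions with $\nu(f,X)\ll X/\sqrt k$. In those cases the minimum is thus determined up to a factor $\log X$ (Corollary \ref{min}). I know of no earlier bound of the form \eqref{intro} in a range polynomial in the weight.

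The closest earlier argument is that of Wang \cite{Wa}, who proved that the partition function takes each parity $\gg X^{4/5}/\log X$ times up to $X$. For polynomials in $1/\eta(24z)$ over $\F_2$, he shows by theta identities that the parts of the series supported on residue classes modulo $2^j$ are Galois conjugates. He bounds the sum of their least exponents \cite[Lemma 2.2]{Wa}, and applies this to Hecke translates by large primes. We use the same two steps. Proposition \ref{first} is a version of his lemma for every prime, level and weight, proved with the Cartier operator. Section \ref{hecke} supplies enough nonzero Hecke translates, uniformly in $f$. We do not improve his exponent $4/5$.

\section{Preliminaries}

\subsection{Igusa curves}

Fix a multiple $N'\geq5$ of $N$ prime to $p$. Let $\cX$ be the curve $X_1(N')$ over $\F$, in the model for which $q$ is a uniformizer at the cusp $\infty$. Let $\lambda$ be the Hodge bundle and $\delta$ its degree. An element of $M_k$ is the expansion of a section of $\lambda^k$. The Hasse invariant $H$ is a section of $\lambda^{p-1}$ with expansion $1$, vanishing exactly at the supersingular points. Let $s$ be the number of these points. We call a point \emph{ordinary} if it is neither supersingular nor a cusp, and we use the same words for points of covers of $\cX$.

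Let $A=p^j$, $j\geq1$. The Igusa curve $I_A$ is a smooth connected projective curve, Galois over $\cX$ with group $(\Z/A\Z)^\times$. It is totally ramified at the supersingular points and \'etale elsewhere. Its genus $g_A$ satisfies
\begin{equation}\label{genus}
2g_A-2+\#\{\text{cusps of }I_A\}=A\,\varphi(A)\,\delta
\end{equation}
(cf. \cite[Ch. 12, in particular \S12.9]{KM}). The Tate curve gives compatible points $\infty\in I_A$, and expansion there embeds the function field $K_A$ of $I_A$ in $\F((q))$. We write $R_A\subset K_A$ for the ring of functions regular outside the supersingular points.

By the Kodaira--Spencer isomorphism, $dq/q$ is the expansion of a differential $\omega$ on $I_p$ which has a simple pole at each cusp and neither zero nor pole at the ordinary points (cf. \cite[\S5]{Gr}). Its pullback to $I_A$ has the same properties. For a differential $\xi$ and a point $P$, put $w_P(\xi)=v_P(\xi)+1$. Then $w_P(\omega)=0$ at the cusps, and \eqref{genus} gives
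\begin{equation}\label{ss}
\sum_{P\in I_A\text{ supersingular}}w_P(\omega)=A\varphi(A)\delta+s\leq BA^2,\qquad B=\delta+s.
\end{equation}

\subsection{Katz's ring}\label{katz}

Let $W$ be the ring of Witt vectors of $\F$, and let $V\subset W[[q]]$ be Katz's ring of generalized $p$-adic modular functions of level $N'$, holomorphic at the cusps. We use the following facts (cf. \cite{Ka1}, \cite[Ch. V]{Ka2}).

\smallskip
(a) We have $V\cap pW[[q]]=pV$ and $V/pV=\bigcup_AR_A$.

(b) The group $\Z_p^\times$ acts on $V$ by automorphisms $[d]$ which lift the Galois action on the $R_A$. We have $M_k\subset R_p$, and $[d]f=d^kf$ for $f\in M_k$.

(c) The operator $\theta=q\,d/dq$ preserves $V$, and $[d]\,\theta=d^2\,\theta\,[d]$.

\smallskip
Thus $f\in M_k$ is both a section of $\lambda^k$ and a function on $I_A$. The $(p-1)$-th power of the function is the quotient of sections $f^{p-1}/H^k$. Hence the function and the section have the same order at every point which is not supersingular.

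\subsection{The Cartier operator}

The Cartier operator $\cC$ on the rational differentials of a curve over $\F$ is additive. For functions $g$ and $u\neq0$, and $i\in\Z$, it satisfies
\begin{equation}\label{cart}
\cC(g^p\xi)=g\,\cC(\xi),\qquad
\cC\Big(u^i\frac{du}u\Big)=
\begin{cases}u^{i/p}\,du/u&\text{if }p\mid i,\\0&\text{otherwise.}\end{cases}
\end{equation}
The same rule applies term by term to the expansion in a uniformizer at $P$, so that
\begin{equation}\label{cartv}
w_P(\cC\xi)\geq w_P(\xi)/p.
\end{equation}

\subsection{Hecke operators}

The letter $\ell$ denotes a prime not dividing $Np$. For $f=\sum a_nq^n\in M_k$, the coefficient of $q^m$ in $T_\ell f$ is
\begin{equation}\label{Tl}
a_{\ell m}+\ell^{k-1}a_{m/\ell}(\langle\ell\rangle f),
\end{equation}
where the second term is absent if $\ell\nmid m$.

Let $\T$ be the $p$-adic Hecke algebra of level $N$, topologically generated by the $T_\ell$ and the $\ell^{k-1}\langle\ell\rangle$ acting in all weights at once. It acts on each $M_k$, and it is a finite product of complete noetherian local rings $\T_\m$ with finite residue fields (cf. \cite[\S2]{Em}). Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. The traces of the representations attached to eigenforms define a continuous central function
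\begin{equation}\label{trace}
\tau:G\to\T,\qquad \tau(\mathrm{Frob}_\ell)=T_\ell,\qquad \tau(1)=2.
\end{equation}

\subsection{Admissible forms and the exponent $\alpha(f)$}\label{adm}

Let $M_k^0$ be the space of $f\in M_k$ with $f^\flat=0$. This condition says that $df=0$ on $I_p$. The diamond operators $\langle\ell\rangle$ are induced by automorphisms of $I_p$, so they preserve $M_k^0$. By \eqref{Tl}, so does $\T$. We write $\bar f$ for the image of $f$ in the $\T$-module $M_k/M_k^0$.

\begin{definition}
A form $f\in M_k$ is \emph{admissible} if $T_\ell\bar f\neq0$ for at least one $\ell$.
\end{definition}

For odd $p$ this just means $f^\flat\neq0$ (Proposition \ref{class}). If $f$ is not admissible, \eqref{Tl} shows that no exponent occurring in $f^\flat$ is divisible exactly once by a prime $\ell$. Then $\nu(f^\flat,X)\leq X^{1/2+o(1)}$, so these forms have to be excluded from Theorem \ref{main}.

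For a maximal ideal $\m$ of $\T$, let $\alpha(\m)$ be the density of the primes with $T_\ell\in\m$. It exists by \eqref{trace} and Chebotarev's theorem. If $\bar f\neq0$, let $\alpha(f)\leq1$ be the least value of $\alpha(\m)$ over those $\m$ for which the $\m$-component of $\bar f$ is nonzero.

\section{Exponents in residue classes modulo $p^j$}

In this section $A=p^j$ with $j\geq1$. For $h=\sum b_nq^n$ and $r\in\Z/A\Z$, we put
$$h_r=\sum_{n\equiv r\ (\mathrm{mod}\ A)}b_nq^n.$$

\subsection{The functions $h_r$}

\begin{lem}\label{sect}
If $h\in R_A$, then $h_r\in R_A$, and $[d](h_r)=([d]h)_{d^{-2}r}$ for $d\in\Z_p^\times$.
\end{lem}

\begin{proof}
Let $\phi(x)=\binom{x-r-1}{A-1}$, where $r$ is represented by an integer. This polynomial maps $\Z_p$ to $\Z_p$. By Lucas's theorem, $\phi(x)$ is congruent modulo $p$ to $1$ if $x\equiv r\pmod A$, and to $0$ otherwise.

Lift $h$ to $\tilde h\in V$. The series $\phi(\theta)\tilde h$ lies in $W[[q]]$, and its product by $(A-1)!$ lies in $V$. By \S\ref{katz}(a) it lies in $V$, and its reduction is $h_r$. By \S\ref{katz}(c),
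$$[d]\,\phi(\theta)\tilde h=\phi(d^2\theta)\,[d]\tilde h,$$
which gives the formula. In particular $h_r$ is fixed by $1+A\Z_p$, so it lies in $R_A$.
\end{proof}

\begin{lem}\label{pole}
Let $h\in R_A$ with $h_r\neq0$. At every point $P$ of $I_A$,
\begin{equation}\label{local}
v_P(h_r)\geq v_P(h)-(A-1)\,w_P(\omega).
\end{equation}
\end{lem}

\begin{proof}
Choose an element of $R_A$ with a simple zero at $\infty$, and let $u$ be its part in the class $1$ modulo $A$. Then $u\in R_A$, $u\neq0$ and $\theta u=u$, so $du/u=\omega$.

An element of $K_A$ which is a series in $q^p$ has zero differential, and is therefore a $p$-th power in $K_A$. By iteration, an element which is a series in $q^A$ is an $A$-th power. Applying this to $h_i/u^i$, we obtain
$$h_i=u^iG_i^A,\qquad G_i\in K_A\qquad(0\leq i<A).$$
Take $0\leq r<A$. Among the integers $i-r$, only $0$ is divisible by $A$. So \eqref{cart} gives
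$$\cC^j(u^{-r}h\,\omega)=\sum_{i=0}^{A-1}G_i\,\cC^j\Big(u^{i-r}\frac{du}u\Big)=G_r\,\omega.$$
By \eqref{cartv},
$$A\big(v_P(G_r)+w_P(\omega)\big)\geq v_P(h)-r\,v_P(u)+w_P(\omega).$$
Since $v_P(h_r)=r\,v_P(u)+A\,v_P(G_r)$, this is \eqref{local}.
\end{proof}

\subsection{The least exponent in a class}

Let $f\in M_k$, $f\neq0$. Let $v(f)$ be its least exponent, and $z(f)$ the number of its zeros at ordinary points of $\cX$, counted with multiplicity. Then
\begin{equation}\label{val}
v(f)+z(f)\leq k\delta.
\end{equation}
When $f_r\neq0$, let $e(r)\geq v(f)$ be the least exponent of $f_r$.

\begin{prop}\label{first}
If $f_r\neq0$, then $f_{d^2r}\neq0$ for all $d\in(\Z/A\Z)^\times$, and
\begin{equation}\label{mean}
\frac1{\varphi(A)}\sum_{d\in(\Z/A\Z)^\times}\big(e(d^2r)-v(f)\big)\leq z(f)+2BA^2.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{sect}, $[d](f_r/f)=f_{d^{-2}r}/f$, which proves the first assertion. The divisor of $f_r/f$ on $I_A$ has degree $0$. We bound its parts from below.

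$\bullet$ The Galois group permutes the points above $\infty\in\cX$ simply transitively. These points therefore contribute $\sum_d(e(d^2r)-v(f))$.

$\bullet$ At the other cusps the order is $\geq0$, by \eqref{local} and $w_P(\omega)=0$.

$\bullet$ The function $f_r$ is regular at the ordinary points, so they contribute at least $-\varphi(A)z(f)$.

$\bullet$ The supersingular points contribute at least $-BA^3$, by \eqref{local} and \eqref{ss}.

Adding these, and using $\varphi(A)\geq A/2$, we get \eqref{mean}.
\end{proof}

\subsection{Counting coefficients just beyond the Sturm bound}

\begin{theorem}\label{sqrt}
There are constants $c_0,c_1\in(0,1]$ and $C_1\geq Np$ such that the following holds for all $k\geq1$ and all $f\in M_k$ with $f^\flat\neq0$.

{\rm(i)} For $Y\geq4Bp^2$, we have $\nu\big(f^\flat,\,v(f)+2z(f)+Y\big)\geq c_0\sqrt Y$.

{\rm(ii)} For $M\geq C_1k$, we have $\nu(f^\flat,M)\geq c_1\sqrt M$.
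\end{theorem}

\begin{proof}
(i) Let $A$ be the largest power of $p$ with $4BA^2\leq Y$. Then $A\geq p$ and $A\gg\sqrt Y$. Choose $r$ prime to $p$ with $f_r\neq0$. The terms of the sum in \eqref{mean} are $\geq0$, so at least half of them are $\leq2z(f)+Y$. The map $d\mapsto d^2r$ is at most four-to-one. We obtain at least $\varphi(A)/8\geq A/16$ exponents $e(d^2r)\leq v(f)+2z(f)+Y$. They are prime to $p$ and lie in different classes modulo $A$.

(ii) By \eqref{val}, $v(f)+2z(f)\leq2k\delta$. Apply (i) with $Y=M/2$.
\end{proof}

The weight does not appear in (i). This has the following consequence.

\begin{coro}\label{euler}
For $t\in\Z_p^\times$, write $\prod_{n\geq1}(1-q^n)^t=\sum_{n\geq0}b_t(n)q^n$. There is a constant $c>0$, depending only on $p$, such that for all such $t$ and all $X\geq1$,
$$\#\{0\leq n\leq X: p\nmid b_t(n)\}\geq c\sqrt X.$$
\end{coro}

\begin{proof}
Choose a form $E$, of level $N$ prime to $p$, and integers $a,b$ as follows:
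$$\begin{array}{|c|c|c|c|c|}\hline
p&E&N&a&b\\\hline
2&\eta(3z)^8&9&24&1\\
3&\eta(2z)^{12}&4&6&4\\
\geq5&\Delta(z)&1&1&24\\\hline
\end{array}$$
In each case $E\equiv q\prod(1-q^{an})^b\pmod p$ and $p\nmid b$. A power of $E$ is $\Delta(3z)$, $\Delta(2z)$ or $\Delta(z)$, so the reduction of $E$ vanishes only at cusps.

Choose $i$ with $p^i>X$, and an integer $m\geq1$ with $bm\equiv t\pmod{p^i}$. Then $p\nmid m$, $v(E^m)=m$ and $z(E^m)=0$. The exponents of $E^m$ modulo $p$ have the form $m+an$, and for $n\leq X$ the coefficient of $q^{m+an}$ is $b_t(n)$. For $X\geq4Bp^2$, apply Theorem \ref{sqrt}(i) with $Y=aX$. For smaller $X$, use $b_t(0)=1$.
\end{proof}

\begin{small}
\noindent[The case $t=1$ shows that $\sqrt X$ is the right order. So do the negative integers $t\equiv1\pmod{p^i}$ with $p^i>X$, for which $b_t(n)$ counts multipartitions. The bounds of \cite{BGS} and \cite{Wa} concern a fixed exponent, with constants depending on it; that of \cite{Wa}, for $p=2$ and $t<0$, is much larger when $X$ is large in terms of $t$.]
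\end{small}

\section{Hecke operators which do not annihilate $\bar f$}\label{hecke}

The field through which Frobenius acts on the Hecke module of $f$ depends on $f$. The next statement replaces it by a fixed field. The use of the trace $\tau$ to obtain statements uniform in $f$ is due to Bella\"{\i}che \cite{Be}.

\begin{prop}\label{class}
{\rm(i)} There is a finite Galois extension $L/\Q$, depending only on $p$ and $N$, with the following property. For every admissible $f$, of any weight, there is a conjugacy class $\Sigma$ of $\mathrm{Gal}(L/\Q)$ such that $T_\ell\bar f\neq0$ for \emph{every} $\ell$ with $\mathrm{Frob}_\ell\in\Sigma$.

{\rm(ii)} If $p$ is odd, every $f$ with $f^\flat\neq0$ is admissible.
\end{prop}

\begin{proof}
Let $\mathfrak a$ be the ideal of $\T$ generated by the $T_\ell$, and let $\mathfrak r$ be the Jacobson radical of $\T$. A form $f$ is admissible if and only if $\mathfrak a\bar f\neq0$. Ideals of $\T$ are closed and Frobenius elements are dense in $G$, so $\tau(G)\subset\mathfrak a$.

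(i) Since $\T$ is noetherian, $\mathfrak a/\mathfrak{ra}$ is finite. The continuous map $G\to\mathfrak a/\mathfrak{ra}$ induced by $\tau$ therefore factors through a finite quotient $\mathrm{Gal}(L/\Q)$.

Suppose that each conjugacy class $\Sigma$ contains the Frobenius of a prime $\ell_\Sigma$ with $T_{\ell_\Sigma}\bar f=0$. Every $T_\ell$ is congruent modulo $\mathfrak{ra}$ to one of the $T_{\ell_\Sigma}$. By Nakayama's lemma, the $T_{\ell_\Sigma}$ generate $\mathfrak a$. Hence $\mathfrak a\bar f=0$, and $f$ is not admissible.

(ii) We have $2=\tau(1)\in\mathfrak a$, so $\mathfrak a=\T$.
\end{proof}

\section{The number of nonzero coefficients}

\subsection{The lower bound}

\begin{theorem}\label{main}
There are constants $c>0$ and $C\geq2$, depending only on $p$ and $N$, such that for all $k\geq1$, all admissible $f\in M_k$ and all $X\geq Ck^{3/2}$,
\begin{equation}\label{bound}
\nu(f^\flat,X)\geq c\,\frac{X}{\sqrt k\,\log X}\left(\frac{\log X}{\log2k}\right)^{1-\alpha(f)}.
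\end{equation}
\end{theorem}

\begin{proof}
Write $f=\sum a_nq^n$, and put $M=C_1k$ and $Y=X/M$. By taking $C$ large, we may assume that $Y$ exceeds any given constant and that
\begin{equation}\label{Y}
Y\geq4\sqrt M/c_1.
\end{equation}

{\bf First step: the bound without its last factor.}
Let $\Sigma$ be given by Proposition \ref{class}. By Chebotarev's theorem in the fixed field $L$, there are $\gg Y/\log Y$ primes $\ell\in(Y/2,Y]$ with $\mathrm{Frob}_\ell\in\Sigma$.

For each of them, $T_\ell f\in M_k$ and $(T_\ell f)^\flat\neq0$. By Theorem \ref{sqrt}(ii), at least $c_1\sqrt M$ integers $m\leq M$ prime to $p$ occur as exponents in $T_\ell f$. By \eqref{Y}, at most $2M/Y\leq c_1\sqrt M/2$ of them are divisible by $\ell$. For the others, \eqref{Tl} gives $a_{\ell m}\neq0$; moreover $\ell m\leq X$ and $p\nmid\ell m$.

We have $X=MY\leq Y^3$ and $Y/2\geq Y^{3/4}$. So a positive integer $n\leq X$ has at most four prime factors $>Y/2$, and is obtained at most four times. Therefore
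\begin{equation}\label{step}
\nu(f^\flat,X)\gg\frac{Y\sqrt M}{\log Y}\gg\frac X{\sqrt k\,\log X}.
\end{equation}

{\bf Second step: the power of $\log X$.}
Put $\alpha=\alpha(f)$. If $\alpha=1$ or $Y<M^2$, the last factor in \eqref{bound} is bounded and \eqref{step} suffices. Assume that $\alpha<1$ and $Y\geq M^2$.

Choose $\m$ with $\alpha(\m)=\alpha$ at which $\bar f$ has a nonzero component. Let $\mathcal P$ be the set of primes $\ell>M$ with $T_\ell\notin\m$. If $t$ is a product of distinct primes of $\mathcal P$, the product $T_t$ of the corresponding operators is a unit of $\T_\m$, so $T_t\bar f\neq0$. For $1\leq m\leq M$, the coefficient of $q^m$ in $T_tf$ is $a_{tm}$, and the integer $tm$ determines $t$ and $m$. If $S$ is the number of these $t\leq Y$, Theorem \ref{sqrt}(ii) gives
\begin{equation}\label{S}
\nu(f^\flat,X)\geq c_1\sqrt M\,S.
\end{equation}

It remains to bound $S$ from below. There are finitely many $\m$, so the following applications of Chebotarev's theorem are uniform. Put $y=Y^{1/12}$, and let $t'$ run through the products of distinct primes of $\mathcal P$ which are $\leq y$. Since $\sum_{\ell\leq x,\,T_\ell\notin\m}1/\ell=(1-\alpha)\log\log x+O(1)$, we have
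$$\sum_{t'}\frac1{t'}=\prod_{\ell\in\mathcal P,\ \ell\leq y}\Big(1+\frac1\ell\Big)\gg\Big(\frac{\log Y}{\log M}\Big)^{1-\alpha}.$$
This is also true if $y\leq M$, when the product is empty. With the weights $1/t'$, the mean value of $\log t'$ is
$$\sum_{\ell\in\mathcal P,\ \ell\leq y}\frac{\log\ell}{\ell+1}\leq\log y+O(1)\leq\frac16\log Y.$$
Hence the $t'\leq Y^{1/3}$ carry at least half of the total weight. For each such $t'$, there are $\gg Y/(t'\log Y)$ primes $\ell\in\mathcal P$ in $(Y^{1/2},Y/t']$. The products $t'\ell$ are all different, so
$$S\gg\frac Y{\log Y}\Big(\frac{\log Y}{\log M}\Big)^{1-\alpha}.$$
As $\log Y\asymp\log X$ and $\log M\asymp\log2k$, this and \eqref{S} prove \eqref{bound}.
\end{proof}

\begin{small}
\noindent[For a fixed eigenform and odd $p$, the power $(\log X)^{-\alpha(f)}$ is the one in the asymptotic formulas of \cite{Se} and \cite{BS}. In the range $C_1k\leq X<Ck^{3/2}$ we have proved only the bound $c_1\sqrt X$ of Theorem \ref{sqrt}. I do not know whether \eqref{intro} holds there.]
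\end{small}

\subsection{Forms of level $1$ modulo $2$}

Let $p=2$, so that $\Delta=\sum_{m\geq0}q^{(2m+1)^2}$. Let $\cF$ be the $\F_2$-span of the odd powers of $\Delta$. It is stable under the Hecke operators, and its elements satisfy $f^\flat=f$. For $f\in\cF$, $f\neq0$, the order of nilpotence $g(f)$ is the least $g$ such that every product of $g$ operators $T_\ell$, with $\ell$ odd, annihilates $f$. We use three results of Nicolas and Serre (\cite{NS}; see \cite[Prop. 2.1, Th. 5.1 and Prop. 5.4]{Ni} for the proofs).

\smallskip
(a) The forms with $g(f)=2$ are the $a\Delta^3+b\Delta^5+c\Delta$ with $(a,b)\neq(0,0)$, and $g(f)=1$ only for $f=\Delta$.

(b) The image of $a\Delta^3+b\Delta^5+c\Delta$ under $T_\ell$ is $a\Delta$ if $\ell\equiv3\pmod8$, and $b\Delta$ if $\ell\equiv5\pmod8$.

(c) If $f$ has degree $d$ in $\Delta$, then $g(f)>\frac12\sqrt d$. For $i\geq1$, $g(\Delta^{1+4^i})=1+2^{i-1}$.

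\begin{lem}\label{two}
Every $f\in\cF$ other than $0$ and $\Delta$ is admissible, for every odd $N$.
\end{lem}

\begin{proof}
By (a), $g(f)\geq2$. By the definition of $g(f)$, there is a product $T$ of $g(f)-2$ Hecke operators of level $1$ with $g(Tf)=2$. Choose primes $\ell\equiv3$ and $\ell'\equiv5\pmod8$ not dividing $N$. By (a) and (b), $T_\ell Tf$ or $T_{\ell'}Tf$ is nonzero. Since the operators commute, $T_\ell f$ or $T_{\ell'}f$ is a nonzero element of $\cF$.
\end{proof}

\begin{coro}
There are absolute constants $c,C>0$ such that every $f\in\cF$ other than $0$ and $\Delta$ satisfies
$$\nu(f,X)\geq c\,\frac X{g(f)\log X}\qquad\text{for }X\geq C\,g(f)^3.$$
\end{coro}

\begin{proof}
If $f$ has degree $d$, then $f\in M_{12d}$, and $d<4g(f)^2$ by (c). Apply Lemma \ref{two} and Theorem \ref{main} with $N=1$.
\end{proof}

\subsection{Optimality of the factor $\sqrt k$}

Let $\mu(k,X)$ be the minimum of $\nu(f,X)$ over the admissible forms of weight at most $k$.

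\begin{coro}\label{min}
Suppose that $p=2$ or $4\mid N$. For $k\geq\max(36,p)$ and $X\geq Ck^{3/2}$,
$$\frac X{\sqrt k\,\log X}\ll\mu(k,X)\ll\frac X{\sqrt k}.$$
In particular $\mu(k,X)=X\,k^{-1/2+o(1)}$ as $k\to\infty$ with $Ck^{3/2}\leq X\leq\exp(k^{o(1)})$.
\end{coro}

\begin{proof}
The lower bound follows from Theorem \ref{main}.

If $p=2$, take the largest $j\geq1$ with $12(1+2^j)\leq k$, and
$$f=\Delta^{1+2^j}=\Delta(q)\,\Delta(q^{2^j}).$$
It is admissible by Lemma \ref{two}. Its exponents have the form $x^2+2^jy^2$ with $x,y\geq1$. Hence $\nu(f,X)\leq X/2^{j/2}\ll X/\sqrt k$.

If $p$ is odd and $4\mid N$, let $\vartheta=\sum_{n\in\Z}q^{n^2}$. Take the largest $j\geq1$ with $p^j\leq k$, and
$$f=\vartheta^{1+p^j}=\vartheta(q)\,\vartheta(q^{p^j}).$$
This form has weight $(1+p^j)/2$ on $\Gamma_1(4)$. Its coefficient of $q$ is $2$, so it is admissible by Proposition \ref{class}(ii). Its exponents have the form $x^2+p^jy^2$ with $x,y\geq0$. Since $X\geq p^j$, we get $\nu(f,X)\leq4X/p^{j/2}\ll X/\sqrt k$.
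\end{proof}

\begin{small}
\noindent[By (c) above, the forms $f=\Delta^{1+4^i}$ satisfy $\nu(f,X)\leq X/2^i\leq X/g(f)$. The power of $g(f)$ in the bound modulo $2$ is therefore also best possible.]
\end{small}

\end{document}
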